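# Vibrational resonance at square-root forcing amplitude in the FitzHugh–Nagumo model with state-dependent time delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a FitzHugh–Nagumo model with state-dependent delayed feedback in position and velocity, driven by a weak signal and a fast force $g\cos\Omega t$. Vibrational resonance in this model has so far been observed numerically. We derive the response amplitude for large $\Omega$, with error bounds and a proof of stability, and determine how strong the fast force must be. A constant delay requires $g$ of order $\Omega^2$. State-dependent position feedback lowers this to $\Omega$, and state-dependent velocity feedback lowers it to $\Omega^{1/2}$. Both reduced exponents are sharp. The velocity component also creates at least a constant times $\Omega$ stable branches, each with its own resonance peak. For delays comparable to the fast period the threshold is $\Omega^{3/2}$. Finally, we give the peak height explicitly and show that it diverges at the onset of delay-induced oscillations.

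> A fast force can help an oscillator respond to a slow signal. Ordinarily it must shake the system hard enough to reshape its potential. When the feedback delay depends on the state, a vanishingly small vibration is enough. The present and delayed velocities combine into a weak mean force that varies very rapidly with position. This force acts as an adjustable spring and can tune the system to the signal.

## I. Introduction

The FitzHugh–Nagumo model [1] is a standard setting for studying how neurons respond to weak inputs. One mechanism that improves the response is vibrational resonance, discovered by Landa and McClintock [2]. In it, a force $g\cos\Omega t$ enhances the response to a signal $f\cos\omega t$ with $\omega\ll\Omega$.

The usual theory separates slow and fast motions [3,4]. In a second-order oscillator the fast motion has amplitude $g/\Omega^2$, so the averaged potential changes appreciably only when $g$ is of order $\Omega^2$. This formal theory has been extended to constant and distributed delays [5,6], and to periodic potentials, where Bessel functions produce multiple peaks [7].

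Position-dependent delays were considered for the Duffing oscillator by Jeevarathinam and Rajasekar [8]. Our starting point is the work of Siewe Siewe, Rajasekar, Coccolo and Sanjuán [9], who introduced a FitzHugh–Nagumo model with a state-dependent delay in both position and velocity. Their simulations show single and multiple resonances. They also indicate that the velocity component controls both vibrational resonance and delay-induced resonance [10]. Their main peak lies near $g=120$ for $\Omega=10$, which is on the classical scale. To our knowledge, no response formula or threshold law has been derived for this model.

Several analytical results are related.

- At an equilibrium, the state dependence of a delay drops out of the linearization [11].
- López and Valani [12] used averaging to obtain nested limit cycles in a self-excited oscillator with a short velocity-dependent delay.
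- Mesquita, Oliveira and dos Reis [13] proved an averaging principle for state-dependent delays, with a small parameter multiplying a bounded Lipschitz vector field. Here the forcing grows with $\Omega$ and the mean force varies on the scale $1/\Omega$, so different estimates are needed.
- The mechanism we find is analogous to the optical spring and the multistability of cavities with a movable mirror [14].

We obtain the following thresholds for the response near a stable equilibrium.

| Delay and feedback | No resonance for | Resonance at |
|---|---|---|
| Constant | $g\ll\Omega^2$ | $g\sim\Omega^2$ (formal theory [3–6]) |
| State-dependent, position only | $g\ll\Omega$ | $g\sim\Omega$ |
| State-dependent, with velocity | $g\ll\Omega^{1/2}$ | $g\sim\Omega^{1/2}$ |
| State-dependent of size $1/\Omega$, with velocity | $g\ll\Omega^{3/2}$ | $g\sim\Omega^{3/2}$ |

Section II sets out the model. Section III derives the response amplitude, the thresholds and the multi-resonance. Section IV treats the dependence on the velocity component and the link with delay-induced resonance. Section V concludes.

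## II. Model description

The membrane potential obeys

$$
\mathcal E[x]:=\ddot x+d(x)\dot x+V'(x)+\gamma x(t_x)+\alpha\dot x(t_x)=f\cos\omega t+g\cos\Omega t, \tag{1}
$$

where $t_x=t-\tau(x(t))$ and $f,g\ge0$. The basic choice in Ref. [9] is

$$
\begin{gathered}
d(x)=0.1(1-0.54x+0.57x^2),\qquad V'(x)=0.6561x-1.6x^2+0.62x^3,\\
\tau(x)=\frac{\tau_0}{1+e^{-x}},\qquad \gamma=0.2,\qquad\omega=1,
\end{gathered} \tag{2}
$$

with $\tau_0=0.05$ and $\Omega=10$.

We allow any smooth $d$ and $V$, any $(\alpha,\gamma)\ne(0,0)$, and any $C^3$ delay $\tau:\mathbb R\to[0,h]$ with

$$
\ell:=\max_{1\le j\le3}\sup|\tau^{(j)}|\le h .
$$

Put $U(X)=V'(X)+\gamma X$. Its zeros are the equilibria of the unforced system.

Initial histories are $C^1$ on $[-h,0]$. As a system for $(x,\dot x)$, Eq. (1) is a retarded equation whose right side is continuous and bounded on bounded sets. Solutions therefore exist and continue while they remain bounded [15]. Our estimates apply to every solution, so uniqueness is not needed.

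Following Ref. [9], we measure the response by

$$
Q_m=\left|\frac{2}{mT}\int_0^{mT}x(t)e^{-i\omega t}\,dt\right|,\qquad T=\frac{2\pi}{\omega}.
$$

We write $Q$ for any limit point of $Q_m$ as $m\to\infty$, and call $Q/f$ the gain. The ratio $\Omega/\omega$ need not be rational.

The analysis rests on the chain-rule identity

$$
\dot x(t_x)=\frac{d}{dt}\big[x(t_x)\big]+\tau'(x(t))\,\dot x(t)\,\dot x(t_x). \tag{3}
$$

For a constant delay the velocity feedback is a total derivative and has zero mean. For a state-dependent delay it also contains a product of two velocities.

This suggests the exponent $1/2$. For a small fast oscillation about $X$, the product in (3) has mean close to $\frac12\tau'(X)(g/\Omega)^2\cos\Omega\tau(X)$. Its derivative in $X$ is of order $g^2/\Omega$, which is of order one when $g\sim\Omega^{1/2}$.

To prove this we use the quantities

$$
\begin{gathered}
a=\frac g\Omega,\qquad \rho=\frac g{\Omega^2},\qquad \epsilon=\rho+\frac1\Omega,\qquad \zeta=\ell a,\\
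\Lambda=1+\ell\Omega,\qquad \nu=\zeta\,\big(|\gamma|+|\alpha|a\Lambda\big).
\end{gathered} \tag{4}
$$

Here $\rho$ and $a$ are the amplitudes of the fast position and velocity. The number $\nu$ will bound the stiffness induced by the delay.

Constants $c,C>0$, and those implicit in $O(\cdot)$, may depend on $d,V,\alpha,\gamma,\omega,h$ and on the data declared fixed in a statement. They never depend on $\Omega$, $g$ or $f$. Up to and including Theorem 2, they do not depend on $\tau$ either. The frequency $\Omega$ is always sufficiently large, and $\langle\cdot\rangle$ denotes the mean over a fast period.

## III. Effect of the state-dependent delay on the resonance threshold

### A. The fast oscillation and the mean force

For a mean position $X$, set $\varphi=\Omega\tau(X)$ and $z=a\tau'(X)$. Let $J_1$ be the Bessel function of order one.

**Lemma 1.** *Let $X$ range over a fixed compact interval, and let $\rho\le1$ and $\zeta\le A$, with $A$ fixed. There are a $2\pi$-periodic function $u$ of zero mean and a number $H(X,g)$ such that $x_c(t)=X+\rho u(\Omega t)$ satisfies*

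$$
\mathcal E[x_c]=g\cos\Omega t+H(X,g),\qquad \|u+\cos\|_{C^3}\le C/\Omega . \tag{5}
$$

*The function $H$ is continuous, the map $X\mapsto x_c\in C^1$ has Lipschitz constant at most $C$, and*

$$
H=U(X)+J_1(z)\,[\alpha a\cos\varphi-\gamma\rho\sin\varphi]+O\big(\epsilon(\rho+|\alpha|\zeta a)\big). \tag{6}
$$

*Proof.* Put $\theta=\Omega t$ and $\Theta=\theta-\Omega\tau(X+\rho u(\theta))$. Substitution gives $\mathcal E[x_c]=gu''+U(X)+aF(u)$, where

$$
F(u)=d(X+\rho u)u'+\alpha u'(\Theta)+\frac1\Omega\Big[\gamma u(\Theta)+u\int_0^1V''(X+s\rho u)\,ds\Big].
$$

It suffices to solve

$$
u=-\cos\theta-\Omega^{-1}\partial_\theta^{-2}\big(F(u)-\langle F(u)\rangle\big), \tag{7}
$$

where $\partial_\theta^{-2}$ acts on functions of zero mean. We then set $H=U(X)+a\langle F(u)\rangle$.

Consider the periodic functions of zero mean for which $|u|$, $|u'|$ and the Lipschitz constant of $u'$ are at most 2. They form a complete set in the $C^1$ norm. On this set $|\Theta_1-\Theta_2|\le\zeta|u_1-u_2|$. Hence $F$ is bounded and Lipschitz from $C^1$ to $C^0$, with uniform constants.

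For large $\Omega$, the right side of (7) maps this set into itself and is a contraction. Its fixed point is continuous in $(X,g)$ and satisfies the bound in (5) in $C^2$. Since $|\Theta'|\le1+2\zeta$, the function $F(u)$ is then bounded in $C^1$, which gives the bound in $C^3$.

Changing $X$ to $X'$ changes $F$ by at most $C\Lambda|X'-X|$. It therefore changes $u$ by at most $C\Lambda|X'-X|/\Omega$ in $C^1$. As $a\Lambda/\Omega=\rho+\zeta$ is bounded, the Lipschitz claim follows.

Averaging (5) and using (3), we obtain the exact formula

$$
H=\langle V'(x_c)\rangle+\gamma X+\gamma\rho\langle u(\Theta)\rangle+\alpha a^2\langle\tau'(x_c)u'(\theta)u'(\Theta)\rangle .
$$

Here $\langle V'(x_c)\rangle=V'(X)+O(\rho^2)$ and $\tau'(x_c)=\tau'(X)+O(\ell\rho)$. Also

$$
\Theta=\Theta_0+O(\zeta\epsilon),\qquad\Theta_0=\theta-\varphi+z\cos\theta . \tag{8}
$$

The Jacobi–Anger expansion and the identity $\langle\Theta_0'e^{i\Theta_0}\rangle=0$ give

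$$
\langle e^{i\Theta_0}\rangle=ie^{-i\varphi}J_1(z),\qquad
\langle \sin\theta\,e^{i\Theta_0}\rangle=ie^{-i\varphi}\frac{J_1(z)}z , \tag{9}
$$

where $J_1(z)/z=1/2$ at $z=0$. Inserting (5), (8) and (9) proves (6). ∎

When $H(X,g)=0$, the function $x_c$ is an exact periodic solution of (1) with $f=0$. We call it a *carrier*.

### B. The response amplitude

Define the effective stiffness

$$
S(X,g)=U'(X)+\frac{J_1(z)}z\Big[\big(\alpha a^2\tau''(X)-\gamma z^2\big)\cos\varphi-\alpha\Omega z^2\sin\varphi\Big]. \tag{10}
$$

To a triple $(X,\bar\tau,S)$ we associate a constant-delay operator and its characteristic function:

$$
\begin{aligned}
L\xi&=\ddot\xi+d(X)\dot\xi+(S-\gamma)\xi+\gamma\xi(t-\bar\tau)+\alpha\dot\xi(t-\bar\tau),\\
\Delta(s)&=s^2+d(X)s+S-\gamma+(\gamma+\alpha s)e^{-s\bar\tau}.
\end{aligned}
$$

The triple is *stable* if $\Delta$ has no zero with $\operatorname{Re}s\ge0$. Stability is an open condition and implies $S=\Delta(0)>0$. The triple belonging to $x_c$ is $(X,\tau(X),S(X,g))$.

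For $x=x_c+\xi$, put

$$
N(t)=\max_{[t-h,\,t]}\big(|\xi|+|\dot\xi|\big),\qquad
\eta(r)=\rho+|\alpha|\zeta+\nu\epsilon+r+\nu\min(1,\Lambda r).
$$

**Lemma 2.** *Let $x_c$ be as in Lemma 1. Let $\xi$ be $C^1$, and $C^2$ for $t\ge0$. As long as $N\le1$,*

$$
\mathcal E[x_c+\xi]-\mathcal E[x_c]=L\xi+\dot R_1+R_2,\qquad |R_1|+|R_2|\le C\eta(N)N . \tag{11}
$$

*If $\xi$ has period $2\pi/\Omega$, so does $R_1$.*

*Proof.* Write $t_c=t-\tau(x_c(t))$, let $D$ be a primitive of $d$, and define

$$
\begin{aligned}
E_1&=\xi(t_x)-\xi(t-\bar\tau),\qquad E_2=x_c(t_x)-x_c(t_c),\\
E_3&=\tau'(x)\big[\dot\xi(t)\dot x_c(t_x)+\dot x(t)\dot\xi(t_x)\big],\\
W(t,y)&=\gamma x_c(t-\tau(y))+\alpha\,\dot x_c(t)\,\tau'(y)\,\dot x_c(t-\tau(y)).
\end{aligned}
$$

By (3), the left side of (11) equals

$$
\begin{aligned}
\ddot\xi&+\frac d{dt}\Big[D(x)-D(x_c)+\alpha\xi(t-\bar\tau)+\alpha E_1+\alpha E_2\Big]\\
&+V'(x)-V'(x_c)+\gamma\xi(t-\bar\tau)+\gamma E_1+\alpha E_3+W(t,x)-W(t,x_c).
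\end{aligned}
$$

Lemma 1 gives $|x_c^{(j)}|\le Ca\Omega^{j-1}$ for $j=1,2,3$. It follows that

$$
\begin{gathered}
|E_1|\le C(\rho+N)N,\qquad |E_2|\le C\zeta N,\qquad |E_3|\le C(\zeta+N)N,\\
|\partial_yW|\le C\nu,\qquad |\partial_y^2W|\le C\nu\Lambda .
\end{gathered}
$$

Thus $W(t,x)-W(t,x_c)=q(t)\xi+E_4$, where $|E_4|\le C\nu\min(1,\Lambda N)N$ and

$$
q=-\gamma\tau'(x_c)\dot x_c(t_c)+\alpha\dot x_c(t)\big[\tau''(x_c)\dot x_c(t_c)-\tau'(x_c)^2\ddot x_c(t_c)\big].
$$

By (5) and (8),

$$
\langle q\rangle=-\gamma z\langle\sin\Theta_0\rangle+\alpha a^2\tau''(X)\langle\sin\theta\sin\Theta_0\rangle-\alpha\Omega z^2\langle\sin\theta\cos\Theta_0\rangle+O(\nu\epsilon).
$$

By (9), this is $S-U'(X)+O(\nu\epsilon)$.

Write $q=\langle q\rangle+\dot P$, with $P$ periodic and $|P|\le C\nu/\Omega$. Since $\dot P\xi=\frac d{dt}(P\xi)-P\dot\xi$, the identity in (11) holds with

$$
\begin{aligned}
R_1&=D(x)-D(x_c)-d(X)\xi+\alpha(E_1+E_2)+P\xi,\\
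R_2&=V'(x)-V'(x_c)-V''(X)\xi+\gamma E_1+\alpha E_3+E_4-P\dot\xi+\big(\langle q\rangle-S+U'(X)\big)\xi .
\end{aligned}
$$

The Taylor remainders of $D$ and $V'$ are $O((\rho+N)N)$. Every other term has already been bounded. ∎

**Theorem 1 (response amplitude).** *Fix a compact set of stable triples, and let $x_c$ be a carrier whose triple lies in it. Suppose that $r>0$, $\eta(r)\le c$ and $f\le r$. Then every solution of (1) with $N(0)\le r$ exists for all $t\ge0$.*

*If $f=0$, then $N(t)\le CN(0)e^{-ct}$, so the carrier is exponentially stable. If $f>0$, then*

$$
\limsup_{t\to\infty}\Big|x(t)-x_c(t)-f\operatorname{Re}\frac{e^{i\omega t}}{\Delta(i\omega)}\Big|\le C\eta(f)f,
\qquad
\frac Qf=\frac1{|\Delta(i\omega)|}+O(\eta(f)). \tag{12}
$$

*Proof.* Let $Y$ be the fundamental solution of $L$, with $Y(0)=0$ and $\dot Y(0^+)=1$. By compactness there is $\beta\in(0,\frac14)$ such that $|\Delta(s)|\ge c(1+|s|^2)$ for $\operatorname{Re}s\ge-2\beta$.

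Both $1/\Delta$ and $s/\Delta-1/(s+1)$ are $O((1+|s|)^{-2})$ in this half-plane. Laplace inversion bounds $|Y|$ and $|\dot Y|$ by $Ce^{-2\beta t}$. The equation $LY=0$ gives the same bound for $\ddot Y$ on $t>0$.

By Lemma 2, $L\xi=f\cos\omega t-\dot R_1-R_2$. Put $\xi_f=f\operatorname{Re}(e^{i\omega t}/\Delta(i\omega))$. Variation of constants [15] and one integration by parts give

$$
\xi-\xi_f=\xi_h+Y(t)R_1(0)-\dot Y*R_1-Y*R_2 .
$$

Here $\xi_h$ solves $L\xi_h=0$ with the initial history of $\xi-\xi_f$, and $*$ is convolution over $[0,t]$.

The derivative of $\dot Y*R_1$ is $R_1+\ddot Y*R_1$. With $R=|R_1|+|R_2|$ we therefore have

$$
\begin{aligned}
|\xi-\xi_f|+|\dot\xi-\dot\xi_f|\le{}& Ce^{-2\beta t}\big(N(0)+f+R(0)\big)+CR(t)\\
&+C\int_0^te^{-2\beta(t-s)}R(s)\,ds .
\end{aligned} \tag{13}
$$

Let $\bar N$ be the running maximum of $N$. While $\bar N\le1$, estimates (11) and (13) give

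$$
\bar N\le C_1r+C_1\eta(\bar N)\bar N
$$

for some $C_1\ge1$. The function $\eta$ is increasing, $r\le\eta(r)$, and $\eta(\lambda r)\le\lambda\eta(r)$ for $\lambda\ge1$. For small $c$, then, $\bar N$ can never reach $3C_1r<1$. So the solution is global and $R\le CcN$ at all times.

If $f=0$, multiply (13) by $e^{\beta t}$. The running maximum $Z$ of $e^{\beta t}N(t)$ satisfies $Z\le CN(0)+CcZ$. This proves exponential decay.

If $f>0$, put $N_\infty=\limsup N$. Then (13) gives $N_\infty\le Cf+CcN_\infty$, so $N_\infty\le Cf$. A second use of (13) gives

$$
\limsup|\xi-\xi_f|\le C\eta(N_\infty)N_\infty\le C\eta(f)f .
$$

The carrier does not contribute to $Q$, because $0<\omega<\Omega$. This proves (12). ∎

### C. The threshold

Let $X_*$ be an equilibrium. Write $k=U'(X_*)$, $d_*=d(X_*)$, $\tau_*=\tau(X_*)$ and $\tau_*'=\tau'(X_*)$. For the triple $(X_*,\tau_*,S)$ we have $\Delta(iy)=S-\Sigma(y)+iy\Gamma(y)$, where

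$$
\begin{aligned}
\Sigma(y)&=y^2+\gamma(1-\cos y\tau_*)-\alpha y\sin y\tau_*,\\
\Gamma(y)&=d_*+\alpha\cos y\tau_*-\gamma\,\frac{\sin y\tau_*}y .
\end{aligned}
$$

The corresponding gain is

$$
G(S)=\frac1{\sqrt{(S-S_\omega)^2+\omega^2\Gamma(\omega)^2}},\qquad S_\omega=\Sigma(\omega). \tag{14}
$$

Without the fast force the stiffness is $k$. Resonance occurs when the fast force moves it to $S_\omega$. We first show when this cannot happen.

**Theorem 2 (below threshold).** *Fix $X_*$, and let $(X_*,\tau_*,k)$ lie in a fixed compact set of stable triples. If $f+\rho+\nu\le c$, there is a stable carrier with mean $X_*+O(\rho+\nu)$. For $f>0$, every solution with $N(0)\le c$ has*

$$
Q/f=G(k)+O(f+\rho+\nu+\Omega^{-1}).
$$

*Proof.* From (4), $|\gamma|\zeta\le\nu$ and $|\alpha|\zeta^2\Omega\le\nu$. Hence $\zeta$ is bounded and $|\alpha|\zeta\le C(\nu+\Omega^{-1})$. This gives $\eta(r)\le C(r+\rho+\nu+\Omega^{-1})$.

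By (6), $H=U+O(\rho+\nu)$. Since $k>0$, the function $H$ changes sign within $O(\rho+\nu)$ of $X_*$. At such a zero, (10) gives $S=k+O(\rho+\nu)$. Theorem 1 now applies. ∎

So the weak-signal gain is asymptotically unchanged whenever $\rho+\nu\to0$. By (4), this is the case for

- $g=o(\Omega^2)$ if the delay is constant;
- $g=o(\Omega)$ if $\alpha=0$;
- $g=o(\Omega^{3/2})$ if $\ell=O(1/\Omega)$;
- $g=o(\Omega^{1/2})$ in general.

No relation between $f$ and $\Omega$ is assumed. Making the signal weaker therefore cannot lower these thresholds.

For the next two theorems we assume the following.

**(R)** The delay $\tau$ is fixed, $\tau_*'\ne0$ and $k>0$. An interval $[S_1,S_2]$ is fixed, with $S_1<S_\omega<S_2$, such that $(X_*,\tau_*,S)$ is stable for every $S$ in it.

Section IV verifies (R) for the model (2). Statements about $Q$ near a carrier refer to the solutions covered by Theorem 1.

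Fix $A>0$, put $z_*=g\tau_*'/\Omega$, and define

$$
(M,\phi)=
\begin{cases}
\Big(\dfrac{\alpha\tau_*'^2g^2}{2\Omega},\ \Omega\tau_*\Big), & \alpha\ne0,\quad g\le A\Omega^{1/2},\\[2mm]
\big(\gamma z_*J_1(z_*),\ \Omega\tau_*+\tfrac\pi2\big), & \alpha=0,\quad g\le A\Omega .
\end{cases} \tag{15}
$$

**Theorem 3 (at threshold).** *Assume (R).*

*(a) Suppose that $w$ satisfies*

$$
kw+M\cos(\phi+w)=0,\qquad \hat S:=k-M\sin(\phi+w)\in[S_1,S_2]. \tag{16}
$$

*Then there is an exponentially stable carrier with mean $X_*+w/(\Omega\tau_*')+O(\Omega^{-2})$. For $0<f\le c/\Omega$ its gain is*

$$
Q/f=G(\hat S)+O(\Omega^{-1/2}+\Omega f).
$$

*(b) Let $\delta=S_\omega-k\ne0$, and let $A$ be large enough. For every large $\Omega$ there are $g$ and $w$ satisfying (16) with $\hat S=S_\omega$ and*

$$
|\delta|\le|M|\le\sqrt{\delta^2+(3\pi k/2)^2}.
$$

*Thus the limiting gain $G(S_\omega)>G(k)$ is attained with $g$ of order $\Omega^{1/2}$ if $\alpha\ne0$, and of order $\Omega$ if $\alpha=0$.*

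*Proof.* (a) The number $M$ is bounded, and so is $w$, since $|w|\le|M|/k$. For bounded $v$, put $X=X_*+v/(\Omega\tau_*')$. Then $\varphi=\Omega\tau_*+v+O(1/\Omega)$. If $\alpha\neq0$, then $z^2=O(1/\Omega)$ and $J_1(z)=\frac z2(1+O(1/\Omega))$.

In both cases of (15), Eqs. (6) and (10) become

$$
\Omega\tau_*'H=kv+M\cos(\phi+v)+O(1/\Omega),\qquad S=k-M\sin(\phi+v)+O(1/\Omega).
$$

The leading part of the first expression vanishes at $v=w$. It has slope $\hat S\ge S_1>0$ there and a bounded second derivative. Hence $H$ has a zero at $v=w+O(1/\Omega)$.

The triple of this carrier is within $O(1/\Omega)$ of $(X_*,\tau_*,\hat S)$. Moreover $\nu=O(1)$, so $\eta(r)\le C(\Omega^{-1/2}+\Omega r)$. Apply Theorem 1 with $r=c/\Omega$.

(b) The two conditions together say that

$$
M=-(kw+i\delta)\,e^{-i(\phi+w)} .
$$

As $w$ runs over $[-3\pi/2,3\pi/2]$, the argument of $kw+i\delta$ changes by less than $\pi$. The argument of the right side therefore changes by more than $2\pi$. So the right side takes real values of both signs, with moduli in the stated range.

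If $\alpha\ne0$, choose the value with the sign of $\alpha$ and solve (15) for $g$. If $\alpha=0$, use the fact that $zJ_1(z)$ is even, continuous and unbounded in both directions. ∎

The formula is simplest when $\alpha\ne0$ and $\sin\Omega\tau_*=-\operatorname{sgn}(\alpha\delta)$. Then $w=0$ solves the equation in (16) for all $g$, and $\hat S=k+|M|\operatorname{sgn}\delta$. On the stable part of this branch, which starts at the equilibrium,

$$
\frac Qf=\left[\Big(\frac{|\alpha|\tau_*'^2g^2}{2\Omega}-|\delta|\Big)^2+\omega^2\Gamma(\omega)^2\right]^{-1/2}+O(\Omega^{-1/2}+\Omega f). \tag{17}
$$

The leading term peaks at

$$
g_{\rm res}=\frac1{|\tau_*'|}\sqrt{\frac{2|\delta|\,\Omega}{|\alpha|}} . \tag{18}
$$

At this peak the fast oscillation has amplitude $O(\Omega^{-3/2})$. The argument uses no nonlinearity of the potential or the damping, so the resonance also occurs in a harmonic well.

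### D. Multi-resonance

The mean force in (6) oscillates in $X$ with a period of order $1/\Omega$. As $g$ grows it creates new wells, and each of them passes through resonance.

**Theorem 4.** *Assume (R) and $\alpha\ne0$. There are $n_0$ and $c>0$ with the following property. For each integer $n\in[n_0,c\Omega]$ there is a continuous branch $g\mapsto X_n(g)$ of exponentially stable carriers, along which $S$ stays in $[S_1,S_2]$ and goes from $S_1$ to $S_2$. The branches are disjoint. On the $n$th branch,*

$$
g^2=\frac{4\pi k\,n\,\Omega}{|\alpha|\tau_*'^2}\Big(1+O\Big(\frac1n+\frac n\Omega\Big)\Big),
$$

*and for $0<f\le c/(n\Omega)$,*

$$
Q/f=G(S)+O\big(\sqrt{n/\Omega}+n\Omega f\big).
$$

*In particular, $Q$ is larger at an interior point of each branch than at either end.*

*Proof.* Let $M=\alpha\tau_*'^2g^2/(2\Omega)$ and $\kappa=1/n+n/\Omega$. We can make $\kappa$ as small as needed by choosing $n_0$ and $c$.

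Choose $\varphi_0\in[\Omega\tau_*,\Omega\tau_*+2\pi)$ with $\sin\varphi_0=\operatorname{sgn}\alpha$. Since $\tau$ is monotone near $X_*$, the condition $\varphi-\varphi_0\in[2\pi n,2\pi(n+1)]$ defines an interval $I_n$ within $O(n/\Omega)$ of $X_*$.

For $X\in I_n$ and $|M|\le4\pi kn$ we have $a^2=O(n/\Omega)$ and $\nu=O(n)$. Equations (6) and (10) then give

$$
\Omega\tau_*'H=2\pi kn+M\cos\varphi+O(n\kappa),\qquad S=-M\sin\varphi+O(n\kappa). \tag{19}
$$

In the same region,

$$
\eta(r)\le C\big(\sqrt{n/\Omega}+n\Omega r\big). \tag{20}
$$

*Starting point.* Take $|M|=4\pi kn$. On the middle half of the range of $\varphi$, we have $M\sin\varphi\le0$ and $\cos\varphi$ runs between $-1$ and $1$. By (19), $H$ has a zero there. At this zero $|\cos\varphi|=\frac12+O(\kappa)$, so $S=2\sqrt3\pi kn\,(1+O(\kappa))>S_2$.

*Local continuation.* Apply Lemma 2 to the difference of the functions $x_c$ with means $X'$ and $X$, at the same $g$, and average over a period. By (5) and the Lipschitz bound in Lemma 1,

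$$
\liminf_{X'\to X}\frac{H(X',g)-H(X,g)}{X'-X}\ge S(X,g)-C\eta(0).
$$

By (20), $H$ is therefore strictly increasing in $X$ wherever $S>S_1/2$. Since $H$ is continuous, its zero set in that region is locally the graph of a continuous function of $g$.

*Continuation to $S_1$.* Follow the starting zero as $g$ decreases, for as long as $S>S_1$. By (19), every zero of $H$ in $I_n$ has $|M|>\pi kn$. At the endpoints of $I_n$ this gives $S=-|M|+O(n\kappa)<0$. The branch can thus reach neither an endpoint of $I_n$ nor the level $|M|=\pi kn$.

At every limit point of the branch the zero set is again locally a graph. So the branch continues until $S=S_1$. We keep the portion after the last point where $S=S_2$. It lies in the interior of $I_n$, and hence different branches are disjoint.

*Estimates.* On this portion $S=O(1)$ and $H=0$. Equations (19) then force $|M|=2\pi kn(1+O(\kappa))$, which is the formula for $g^2$.

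The triple of each carrier is within $O(n/\Omega)$ of $(X_*,\tau_*,S)$. Theorem 1 with $r=c/(n\Omega)$, together with (20), gives stability and the formula for $Q$. For small $c$ the error is less than half of $G(S_\omega)-\max\{G(S_1),G(S_2)\}$. Since $S$ takes the value $S_\omega$ on the branch, the last assertion follows. ∎

### E. Delays comparable to the fast period

Reference [9] uses $\Omega\tau_0=1/2$, so we also consider the limit in which this product stays fixed. Here the admissible signal amplitude is independent of $\Omega$.

**Theorem 5.** *Let $\tau=\chi(x)/\Omega$ and $g=b\Omega^{3/2}$, where $b\ge0$ is fixed and $\chi\ge0$ is a fixed function, bounded in $C^3$. Put*

$$
V_b(X)=V(X)+\frac\gamma2X^2+\frac{\alpha b^2}2\sin\chi(X).
$$

*Suppose that $V_b'(X)=0$, $V_b''(X)>0$ and $d(X)+\alpha>0$. Then there is an exponentially stable carrier with mean $X+O(\Omega^{-1/2})$. For $0<f\le c$,*

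$$
\frac Qf=\frac1{\sqrt{(V_b''(X)-\omega^2)^2+\omega^2(d(X)+\alpha)^2}}+O(f+\Omega^{-1/2}). \tag{21}
$$

*Proof.* Now $\rho,\zeta=O(\Omega^{-1/2})$ and $\Lambda,\nu=O(1)$. Equations (6) and (10) give $H=V_b'+O(\Omega^{-1/2})$ and $S=V_b''+O(1/\Omega)$ on compact intervals. Hence $H$ changes sign within $O(\Omega^{-1/2})$ of $X$.

The triple of the resulting carrier is within $O(\Omega^{-1/2})$ of $(X,0,V_b''(X))$. The latter has $\Delta(s)=s^2+(d(X)+\alpha)s+V_b''(X)$ and is stable. Since $\eta(r)\le C(r+\Omega^{-1/2})$, Theorem 1 applies with $r=c$. ∎

## IV. Effect of the velocity component on the peak height and on delay-induced resonance

We now verify hypothesis (R) and determine how the peaks depend on $\alpha$. The stability test is an application of the standard argument-principle criterion for retarded equations [16].

**Proposition 1.** *Suppose that*

$$
|\alpha|\tau_*+\tfrac12|\gamma|\tau_*^2<1. \tag{22}
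$$

*Then $\Sigma$ increases from $0$ to $\infty$ on $[0,\infty)$. The triple $(X_*,\tau_*,S)$ is stable if and only if $S>0$ and $\Gamma(\Sigma^{-1}(S))>0$.*

*Proof.* Differentiation gives $\Sigma'(y)\ge y(2-2|\alpha|\tau_*-|\gamma|\tau_*^2)$, which proves the first claim. If $S\le0$, then $\Delta$ has a nonnegative real zero.

Let $S>0$ and $y_0=\Sigma^{-1}(S)$. If $\Gamma(y_0)=0$, then $\Delta(iy_0)=0$. Otherwise the curve $\Delta(iy)$, $y\ge0$, starts on the positive real axis and crosses the imaginary axis only at $y_0$. Its argument changes in total by $\pi\operatorname{sgn}\Gamma(y_0)$.

Since $\Delta(s)\sim s^2$ in the closed right half-plane, the argument principle gives $1-\operatorname{sgn}\Gamma(y_0)$ zeros there. ∎

Assume (22) and $\omega\tau_*<\pi/2$. The resonant stiffness $S_\omega$ is then stable exactly when

$$
\alpha>\alpha_c:=-\frac{d_*-\gamma\omega^{-1}\sin\omega\tau_*}{\cos\omega\tau_*}.
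$$

In that case (R) holds, provided that $k>0$ and $\tau_*'\ne0$. The peaks of Theorems 3 and 4 all have the leading height

$$
G(S_\omega)=\frac1{\omega\,(\alpha-\alpha_c)\cos\omega\tau_*}. \tag{23}
$$

The height decreases with $\alpha$, in agreement with the trend reported in Ref. [9]. It diverges as $\alpha\downarrow\alpha_c$. In that limit $\pm i\omega$ are characteristic roots of the effective equation, so the delayed feedback sustains a linear oscillation at the signal frequency.

This links the two resonances. For $g=0$, such an oscillation requires both $\Gamma(\omega)=0$ and $k=S_\omega$. The fast force removes the second requirement. Consequently, if (22) holds at $\alpha_c$, any prescribed gain can be exceeded on a stable state with $g=O(\Omega^{1/2})$. One first fixes $\alpha$ slightly above $\alpha_c$, and then takes $\Omega$ large and $\Omega f$ small.

For the model (2) with $\tau_0=0.05$, condition (22) holds for $|\alpha|\le15$. At $X_*=0$ we have

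$$
k=0.8561,\qquad\tau_*=0.025,\qquad\tau_*'=0.0125,\qquad\alpha_c\approx-0.095 .
$$

Thus (R) holds for $\alpha_c<\alpha\le15$.

For example, take $\alpha=-0.09$. Then $\Gamma\ge0.005$, so every $S>0$ is stable. For $\sin\Omega\tau_*=1$, formulas (17) and (18) show that the limiting gain rises from about $6.8$ at $g=0$ to about $199$ at $g\approx144\,\Omega^{1/2}$.

Reference [9] also reports that vibrational resonance may disappear for large $\alpha$. The next result proves such a disappearance in the short-delay limit. It also shows that the exponent $3/2$ is attained.

**Proposition 2.** *Take the model (2) with $\Omega\tau_0=1/2$ and $\alpha>0$. The minimum of $V_b$ that starts at $X=0$ persists for all $b\ge0$. Along it, the leading term of (21) behaves as follows.*

- *If $\alpha\le8$, it has a maximum at some $b>0$, above its value at $b=0$.*
- *If $\alpha\ge9$, it is below its value at $b=0$ for every $b>0$.*

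*Proof.* Here $\chi=\frac12(1+e^{-X})^{-1}$. Put $\Phi=\sin\chi$, so that $\Phi'>0$, and let $y=-X\ge0$. The equation $V_b'=0$ reads

$$
\frac{\alpha b^2}2=\frac{|U|}{\Phi'},\qquad |U|=ky+1.6y^2+0.62y^3 .
$$

Along this curve,

$$
S:=V_b''=k+3.2y+1.86y^2+|U|\,\big[\tanh(y/2)-\chi'\tan\chi\big].
$$

We have $0<\chi'\tan\chi<0.032$. The bracket is positive for $y\ge0.1$, while $|U|\le1.03y$ for $y\le0.1$. Hence $S\ge k+3.1y$ for all $y\ge0$.

The derivative of $|U|/\Phi'$ with respect to $y$ is $S/\Phi'>0$. So $b$ increases from $0$ to $\infty$ along a curve of nondegenerate minima.

The leading term of (21) is $B(y)^{-1/2}$, where $B=(S-1)^2+(d+\alpha)^2$. We have $B\to\infty$ as $y\to\infty$. Also $S'(0)=3.2-\frac k8\tan\frac14>3.17$, and

$$
B'(0)=-2(1-k)S'(0)+0.108\,(0.1+\alpha).
$$

For $\alpha\le8$ this is negative, which proves the first assertion.

For $\alpha\ge9$, the bound $d\ge0.1+0.054y$ gives

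$$
B(y)-B(0)\ge0.98\,y-\min\big\{2(1-k)(S-k),\,(1-k)^2\big\}.
$$

If $0<y\le0.025$, then $S-k\le3.26y$, and the right side is at least $0.04y$. If $y\ge0.025$, it is at least $0.0245-0.0208$. Thus $B(y)>B(0)$ for all $y>0$. ∎

## V. Conclusions

We have shown that the state-dependent velocity component changes the scale on which vibrational resonance occurs. A constant delay cannot alter the weak-signal gain near a stable equilibrium until $g$ is of order $\Omega^2$. With state-dependent velocity feedback the resonance occurs at $g$ of order $\Omega^{1/2}$, and no smaller order suffices.

The same feedback creates at least a constant times $\Omega$ stable resonant branches, with $g^2$ asymptotically proportional to $n\Omega$ on the $n$th branch. The peak height is given by (23) and can be made arbitrarily large by tuning $\alpha$.

These results are asymptotic in $\Omega$ and concern solutions that start near a carrier. For a fixed delay, the resonance is established for weak signals: $f\le c/\Omega$ at threshold, and $f\le c/(n\Omega)$ on the $n$th branch. For delays comparable to the fast period, $f$ need only be below a fixed constant. We make no quantitative claim about the simulations of Ref. [9] at $\Omega=10$, or about motion between the wells.
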